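# On the existence of the magnetorotational dynamo for 3D MHD equations near the Keplerian Couette flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Keplerian shear flow satisfies Rayleigh's stability criterion and does not sustain infinitesimal magnetic fields of zero net flux. Numerical work indicates that it can sustain a field of finite amplitude, by a process called the magnetorotational dynamo. We prove that this dynamo exists. We consider the viscous, resistive, incompressible MHD equations in a rotating channel with no-slip, perfectly conducting walls, without body force or imposed field. For every anticyclonic Rayleigh-stable rotation rate, including the Keplerian one, there is a constant $\mathbf{Pm}_0$ with the following property. In every periodic box, smooth travelling waves with a non-zero magnetic field of zero net flux exist for all large Reynolds numbers $\mathbf{Re}$ and all magnetic Prandtl numbers $\mathbf{Pm}\ge\mathbf{Pm}_0$. In particular, the magnetic Prandtl number needed to sustain a field stays bounded as $\mathbf{Re}\to\infty$. The field has amplitude of order $\mathbf{Re}^{-1/2}\mathbf{Pm}^{-1/6}$.

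## 1. Introduction

*1.1. Presentation of the problem.* Transport in accretion disks is usually attributed to the magnetorotational instability (MRI) [1]. This instability needs a magnetic field, and if none is imposed, the disk must maintain one against resistive decay. A standard local model is

$$
\begin{cases}
\partial_tV+V\cdot\nabla V+\beta e_3\times V+\nabla p=B\cdot\nabla B+\mathbf{Re}^{-1}\Delta V,\\
\partial_tB+V\cdot\nabla B-B\cdot\nabla V=(\mathbf{Pm}\,\mathbf{Re})^{-1}\Delta B,\\
\nabla\cdot V=\nabla\cdot B=0,
\end{cases}\tag{1.1}
$$

in $\Omega=(\mathbb R/L_1\mathbb Z)\times(0,1)\times(\mathbb R/L_3\mathbb Z)$, with

$$
V=ye_1,\qquad B^y=\partial_yB^x=\partial_yB^z=0\qquad\text{on }y=0,1.\tag{1.2}
$$

The laminar state is the Couette flow $(V,B)=(ye_1,0)$. It is anticyclonic and Rayleigh-stable for $\beta>1$, and Keplerian for $\beta=4/3$. The net flux $\int_\Omega B$ is conserved. We study the following question.

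- Does (1.1)–(1.2) have a solution with zero net flux whose magnetic field does not decay? Do such solutions persist as $\mathbf{Re}\to\infty$ with $\mathbf{Pm}$ fixed?

Theorem 1.2 answers both parts affirmatively.

*1.2. Background.* Rincon, Ogilvie and Proctor [16] computed steady dynamos for this system with $\beta=4/3$. They identified a cycle analogous to Waleffe's self-sustaining process [18]. The shear turns a poloidal field into a toroidal one, the toroidal field undergoes the MRI, and the resulting wave regenerates the poloidal field. Their solutions could be continued only over a narrow range of low Reynolds numbers.

Periodic orbits were later computed in the shearing box [8, 17], and a recent statistical description is given in [10]. In the simulations of Fromang et al. [6], turbulence dies below a critical magnetic Prandtl number. They left open whether this number tends to zero, converges, or increases again at large $\mathbf{Re}$.

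Deguchi [5] gave a formal high Reynolds number theory of shear-driven dynamos, extending the vortex–wave interaction of Hall and Smith [7]. It concerns non-rotating flows. He notes that strong rotation should destroy those states, and that the Keplerian solutions have been very difficult to continue to large $\mathbf{Re}$.

Rigorous results include the MRI for an imposed vertical field [11], fast kinematic dynamos [4], and nonlinear instability of Taylor–Couette flows that are kinematic dynamos [13]. Self-sustained equilibria of non-magnetic shear flow are constructed in [19]. We know of no earlier existence proof for the magnetorotational dynamo, for any values of the parameters.

*1.3. Structural differences between the velocity and the magnetic field.* For $\beta>1$, rotation removes the lift-up effect from the velocity equation, as used by Huang, Sun and Xu [9]. The induction equation contains no Coriolis term, so its analogue of lift-up, the $\Omega$-effect, survives.

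| Linear effect | Velocity | Magnetic field |
|---|---|---|
| Coupling of $x$-independent modes | Oscillation | $B^y$ amplifies $B^x$ |
| Diffusive length of our waves | $\mathbf{Re}^{-1/2}$ | $\mathbf{Re}^{-1/2}\mathbf{Pm}^{-1/3}$ |

Thus, for large $\mathbf{Pm}$, the field can occupy a sheet that is thin compared with the velocity wave.

*1.4. Reformulation of the equations.* Put

$$
\kappa=\sqrt{\beta(\beta-1)},\qquad H=\sqrt{\kappa\,\mathbf{Re}},
$$

and multiply lengths, $V$ and $B$ by $H$. The channel becomes $0<y<H$, with viscosity $\kappa$ and resistivity $\kappa/\mathbf{Pm}$. For parameters $k,l,h,d,\sigma,\lambda>0$, define $\varepsilon$ by

$$
\kappa/\mathbf{Pm}=\varepsilon kh^3,\tag{1.3}
$$

and set

$$
\theta=kx+lz-kdt,\qquad \phi=\frac zh-\varepsilon\sigma kht,\qquad Y=\frac{y-d}h\in I=\Big(-\frac dh,\frac{H-d}h\Big).
$$

We look for solutions, $2\pi$-periodic in $\theta$ and $\phi$, of the form

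$$
V=ye_1+\varepsilon kh^2v,\qquad B=\sqrt{\lambda h}\,(b,\;khc^y,\;khc^z).\tag{1.4}
$$

Write $c=(c^y,c^z)$, $v^\perp=(v^y,v^z)$, and

$$
\partial_Z=\partial_\phi+lh\partial_\theta,\qquad \nabla_*=h\nabla=(kh\partial_\theta,\partial_Y,\partial_Z),\qquad \mathcal B=b\partial_\theta+c^y\partial_Y+c^z\partial_Z,
$$

$$
D=Y\partial_\theta-\varepsilon\sigma\partial_\phi-\varepsilon\nabla_*\!\cdot\nabla_*,\qquad
\mathcal Lv=k(y-d)\partial_\theta v+\big((1-\beta)v^y,\beta v^x,0\big)-\kappa\Delta v+\nabla p .
$$

The operator $\mathcal L$ always acts on divergence-free fields vanishing on the walls, with $p$ determined by the constraint. The system becomes

$$
\mathcal Lv=\frac{\lambda}{\varepsilon h}\,\mathcal B(b,khc)+\varepsilon\sigma kh\,\partial_\phi v-\varepsilon kh^2\,v\cdot\nabla v,\tag{1.5}
$$

$$
Dc=\varepsilon(\mathcal Bv^\perp-v\cdot\nabla_*c),\qquad \partial_\theta b+\partial_Yc^y+\partial_Zc^z=0,\tag{1.6}
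$$

$$
Db=c^y+\varepsilon(kh\,\mathcal Bv^x-v\cdot\nabla_*b).\tag{1.7}
$$

*1.5. Summary of main results.* For $n\ne0$, let $G_n(y)$ be the response of the fluid to a streamwise force on the plane $y=d$:

$$
\mathcal L(G_ne^{in\theta})=\delta(y-d)e^{in\theta}e_1,\qquad g_n=G_n(d),\qquad \mathfrak h_n=\operatorname{Im}\big(\overline{g_n^y}\,g_n^z\big).\tag{1.8}
$$

The first result locates a level at which this response can support a dynamo.

**Theorem 1.1 (The linear response).** *Let $\beta>1$. There are an interval $[d_-,d_+]\subset(0,\infty)$, a closed rectangle $\Pi\subset(0,1]\times[\frac9{10},2]$ with non-empty interior, and $H_0,c_0>0$, all depending only on $\beta$, with the following property. For $H\ge H_0$, $(k,l)\in\Pi$ and $d\in[d_-,d_+]$, problem (1.8) is uniquely solvable, and*

1. *$\operatorname{Re}g_1^y\le-c_0$, and $|g_n^y|\le\frac12|\operatorname{Re}g_1^y|$ for all $n\ge2$;*
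2. *$\mathfrak h_1\ge c_0$;*
3. *$\operatorname{Im}g_1^y\ge c_0$ at $d=d_-$, and $\operatorname{Im}g_1^y\le-c_0$ at $d=d_+$.*

The second result is our main theorem.

**Theorem 1.2 (The nonlinear dynamo).** *Let $\beta>1$. There is $\mathbf{Pm}_0=\mathbf{Pm}_0(\beta)$ such that, for all $L_1,L_3>0$, all $\mathbf{Re}\ge\mathbf{Re}_0(\beta,L_1,L_3)$ and all $\mathbf{Pm}\ge\mathbf{Pm}_0$, system (1.1)–(1.2) has a smooth travelling wave $(V,B)(x-U_1t,y,z-U_3t)$ with $\iint B\,dx\,dz=0$ for every $y$. It satisfies*

$$
\|B\|_{L^\infty}\asymp\mathbf{Re}^{-\frac12}\mathbf{Pm}^{-\frac16},\qquad
\frac{\|B\|_{L^2}}{|\Omega|^{1/2}}\asymp\mathbf{Re}^{-\frac34}\mathbf{Pm}^{-\frac13},\qquad
\|V-ye_1\|_{L^\infty}\asymp\mathbf{Re}^{-\frac12}\mathbf{Pm}^{-\frac23}.\tag{1.9}
$$

*Up to translations, there are at least $c_1L_1L_3^2\,\mathbf{Re}^{3/2}\mathbf{Pm}^{1/3}$ such waves. The constant $c_1>0$ and the constants in (1.9) depend only on $\beta$.*

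**Remark 1.1.** The dynamo is subcritical. If $V=ye_1$, then $B^y$ and $B^z$ solve advection–diffusion equations and $B^x$ is forced only by $B^y$, so every field of zero net flux decays. Conversely, take $\beta=4/3$ and $B=0$. Every velocity perturbation with the spatial periodicity of (1.4) then decays, by the energy identity, because its non-zero horizontal wave vectors satisfy $\kappa|\xi|^2\ge\frac23(\frac9{10})^2>\frac12$. So in the Keplerian case neither part of the solution survives without the other.

**Remark 1.2.** We do not compute $\mathbf{Pm}_0$, and the method does not reach small $\mathbf{Pm}$. The theorem concerns exact sustained states in a channel. It makes no claim about their stability, or about turbulence in the shearing box of [6].

*1.6. Comments on the key ideas.* We realize the cycle of [16] in a regime where each step can be computed.

*1.6.1. Regeneration of the field.* For small $\varepsilon$, the mean electromotive force of the wave concentrates at the critical level $Y=0$. Feedback through a critical layer is also central in [5, 7], and nearly axisymmetric dynamos go back to Braginsky [2]. The mean toroidal field $S$ and the poloidal potential $A$ approximately solve

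$$
MA=\alpha\,\delta(Y)S,\qquad MS=\partial_\phi A,\qquad M=-\sigma\partial_\phi-\partial_Y^2-\partial_\phi^2,
$$

where $\alpha$ is proportional to $-\mathfrak h_1$. This is Parker's dynamo wave [14] with a concentrated $\alpha$-effect, a classical type of model [12]. It has an explicit solution for $\sigma=\sqrt3$ and $\alpha=-8\sqrt2$.

*1.6.2. Maintenance of the wave.* The wave deforms the sheet, which then exerts a streamwise force on the fluid. This force reproduces the wave if

$$
\lambda\,g_1^y\int_{\mathbb R}\frac{\partial_Y\langle S^2\rangle}{Y}\,dY=1,
$$

where $\langle\cdot\rangle$ is the average in $\phi$. The relation has the form of Penrose's condition [15]. The integral is negative, so $g_1^y$ must be real and negative. Rotation supplies the sign, and Theorem 1.1(3) supplies a level at which $g_1^y$ is real.

Section 2 contains resolvent estimates, and Section 3 proves Theorem 1.1. Section 4 deduces Theorem 1.2 from Proposition 4.1, which is proved in Sections 5 and 6.

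## 2. Preliminaries

### 2.1. Notation

We write $f=\sum_nf_ne^{in\theta}=\sum_{n,j}f_{n,j}e^{in\theta+ij\phi}$ and $f_{\neq}=f-f_0$. For functions independent of $\theta$, a single index $j$ denotes the Fourier coefficient in $\phi$. **Magnetic quantities contain only odd $j$, and velocities only even $j$.** Equations (1.5)–(1.7) respect this restriction.

The mode $(n,j)$ has horizontal wave vector $\xi=(kn,\,ln+j/h)$. For $(k,l)\in\Pi$ we have $|\xi|\asymp|n|+|j|/h$. We put $\gamma=\varepsilon^{1/3}$ and always take $\sigma\in[1,2]$. For the scalars $n$ and $Y$, $\langle n\rangle$ and $\langle Y\rangle$ denote $(1+n^2)^{1/2}$ and $(1+Y^2)^{1/2}$.

Constants in $\lesssim$ may depend on $\beta$ and on a number $\rho\ge1$, which is chosen in Section 4 in terms of $\beta$. They never depend on $\varepsilon$, $h$ or $H$.

### 2.2. Function spaces

Set

$$
\|f\|_{p,s}=\sum_{n,j}\rho^{|n|}\langle n\rangle^s\|f_{n,j}\|_{L^p(I,dY)},\qquad \|f\|_p=\|f\|_{p,0}.
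$$

These norms obey Hölder's inequality for $s\ge0$. For magnetic quantities, $\|f\|_2+\|f\|_\infty\lesssim\|\nabla_*f\|_2$.

For $u\in H_0^1(0,H)$, let $\|u\|_\xi^2=\int(|u'|^2+|\xi|^2|u|^2)\,dy$, and let $\|\cdot\|_\xi^*$ be the dual norm. Then

$$
\|u\|_{L^\infty}\le|\xi|^{-1/2}\|u\|_\xi,\qquad \|F\|_\xi^*\le\min\big(|\xi|^{-1/2}\|F\|_{L^1(dy)},\ |\xi|^{-1}\|F\|_{L^2(dy)}\big).\tag{2.1}
$$

Let $\mathcal V$ be the space of real, divergence-free velocities vanishing on the walls, with norm

$$
\|v\|_{\mathcal V}=\|v_{0,0}\|_{L^\infty}+h^{1/2}\|\partial_yv_{0,0}\|_{L^2(dy)}+\sum_{(n,j)\ne0}\rho^{|n|}\frac{|n|+|j|}{|\xi|^{1/2}}\|v_{n,j}\|_\xi .
$$

By (2.1),

$$
\|(v,\partial_\theta v,\partial_\phi v)\|_\infty+\|\partial_Yv\|_2\lesssim\|v\|_{\mathcal V}.\tag{2.2}
$$

Finally, put $J=(-2\varepsilon^{-2},2\varepsilon^{-2})$. Let $\mathcal Y$ be the space of real magnetic quantities $S(Y,\phi)$ on $J$, with norm

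$$
\|S\|_{\mathcal Y}=\sum_j\big(\|S_j''\|_{L^2(J)}+|j|\|S_j'\|_{L^2(J)}+j^2\|S_j\|_{L^2(J)}\big).
$$

Fix $\chi\in C_c^\infty(J)$, equal to $1$ for $|Y|\le\varepsilon^{-2}$, with $\|\chi\|_{C^2}\lesssim1$.

### 2.3. Resolvent estimates

The first lemma uses the ratio $\beta:(\beta-1)$ that symmetrizes the linear coupling, as in [9].

**Lemma 2.1.** *There is $k_0(\beta)>0$ with the following property. Suppose that either $\kappa|\xi|^2\ge1$, or*

$$
j=0,\quad n\ne0,\quad l\in[\tfrac12,2],\quad 0\le k\le k_0,\quad kd\le1 .
$$

*Then $\mathcal Lu=F$ is uniquely solvable in the mode $(n,j)$, and $\|u\|_\xi\le C(\beta)\|F\|_\xi^*$. For $k=0$ one may take $H=\infty$.*

*Proof.* Let $\mathfrak a$ be the sesquilinear form of $\mathcal L$. The first case follows from $\operatorname{Re}\mathfrak a(u,u)\ge\kappa\|u\|_\xi^2-\frac12\|u\|_{L^2}^2$.

In the second case, test with the divergence-free field

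$$
\psi=\big(\beta u^x,\ (\beta-1)u^y,\ (\beta-1)u^z-(k/l)u^x\big).
$$

The contribution of $((1-\beta)u^y,\beta u^x,0)$ is purely imaginary. Hence

$$
\operatorname{Re}\mathfrak a(u,\psi)\ge(\kappa(\beta-1)-Ck)\|u\|_\xi^2-Ck^2|n|\int|y-d||u|^2 .
$$

Since $|y-d|\le(y-d)+2d$, the imaginary part of $\mathfrak a(u,u)$ gives

$$
k|n|\int|y-d||u|^2\le|\mathfrak a(u,u)|+C\|u\|_\xi^2 .
$$

The estimate follows for small $k_0$. Existence follows from the Fredholm alternative, or from the Lax–Milgram theorem when $k=0$. ∎

In particular,

$$
\|G_n\|_\xi\le C(\beta)|n|^{-1/2},\qquad |g_n|\le C(\beta)|n|^{-1}.\tag{2.3}
$$

The next estimate is of a standard Airy type; compare [3].

**Lemma 2.2.** *Let $I\supset[-2,2]$, and let $\Gamma=\Gamma_{\neq}$ be a magnetic quantity. With either Dirichlet or Neumann conditions, $f=\varepsilon D^{-1}\Gamma$ satisfies*

$$
\|\nabla_*^2f\|_2+\gamma^{-1}\|\langle Y\rangle^{1/2}\nabla_*f\|_{2,1/3}+\varepsilon^{-1}\|(|Y|+\gamma)f\|_2\lesssim\|\Gamma\|_2 .
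$$

*Consequently $\|f\|_1\lesssim\varepsilon\gamma^{-1/2}\|\Gamma\|_2$.*

*Proof.* Work in one mode, with $L^2(I)$ norms and $\|\Gamma\|=1$. Put $\mu=h|\xi|\gtrsim|j|\ge1$ and $\gamma_n=(\varepsilon/|n|)^{1/3}$. The equation is

$$
\pm i\gamma_n^{-3}Yf+(\mu^2-i\sigma j)f-f''=\Gamma .
$$

It is coercive. Testing with $f$ gives $\|f'\|^2+\mu^2\|f\|^2\le\|f\|$, so $\mu^2\|f\|+\mu\|f'\|+|j|\|f\|\lesssim1$. The imaginary part of the test with $Yf$ gives

$$
\|Yf\|^2\lesssim\gamma_n^3(\|Yf\|+\|f'\|\|f\|).
$$

With $X=\gamma_n^{-2}\|f\|$, we obtain $\|f'\|+\mu\|f\|\lesssim\gamma_nX^{1/2}$ and $\|Yf\|\lesssim\gamma_n^3(1+X^{3/4})$. The elementary inequality $\|f\|\lesssim\gamma_n\|f'\|+\gamma_n^{-1}\|Yf\|$ then gives $X\lesssim1$, and the equation bounds $f''$. Finally, the real part of the test with $|Y|f$ gives

$$
\int|Y|(|f'|^2+\mu^2|f|^2)\le\|Yf\|+\|f'\|\|f\|\lesssim\gamma_n^3 .
$$

Summing over the modes proves the estimate. The $L^1$ bound follows by Cauchy–Schwarz. ∎

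On functions independent of $\theta$ we have $D=\varepsilon M$. Write $M_D$ and $M_N$ for $M$ with Dirichlet and Neumann conditions. Let $\|f\|_-$ be the sum over $j$ of the norms of $f_j$ dual to $\|\psi'\|_{L^2}+|j|\|\psi\|_{L^2}$. Testing with the solution, and with $(2+|Y|)^2$ times the solution, gives in both cases

$$
\|\nabla_*M^{-1}f\|_2\lesssim\|f\|_-,\qquad \|\nabla_*^2M^{-1}f\|_2\lesssim\|f\|_2,\qquad \|\langle Y\rangle\nabla_*M^{-1}f\|_2\lesssim\|\langle Y\rangle f\|_2 .\tag{2.4}
$$

Note also that $\|f\|_-\lesssim\|f\|_1$.

## 3. The linear response

This section proves Theorem 1.1. Throughout it, $s=y-d$.

### 3.1. Expansion in $k$

Write $G_1=(u,w,(iw'-ku)/l)$ with $(u,w)\in H_0^1\times H_0^2$. Parametrize test fields in the same way, by real pairs $(\tilde u,\tilde w)$. With $(f,g)_l=\int(f'g'+l^2fg)$, the form of $\mathcal L$ is $\mathfrak a_0+ik\mathfrak a_1+k^2\mathfrak a_{2,k}$, where

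$$
\mathfrak a_0=\kappa\big[(u,\tilde u)_l+(w,\tilde w)_l+l^{-2}(w',\tilde w')_l\big]+\int\big((1-\beta)w\tilde u+\beta u\tilde w\big),
$$

$$
\mathfrak a_1=\int s\,(u\tilde u+w\tilde w+l^{-2}w'\tilde w')+\kappa l^{-2}\big[(u,\tilde w')_l-(w',\tilde u)_l\big].
$$

The form $\mathfrak a_{2,k}$ is uniformly bounded when one of its arguments carries the weight $1+|s|$.

Let $X^0$ be the solution $(u,w)$ for $k=0$. Let $X^*$ be the adjoint solution, defined by $\mathfrak a_0((u,w),X^*)=w(d)$ for all $(u,w)$. Both are real.

Their equations have constant coefficients and no purely imaginary characteristic roots. For $H=\infty$ they therefore decay exponentially and depend continuously on $(l,d)$. Cutting them off near $y=H$ and applying Lemma 2.1 shows that the solutions for finite $H$ differ from them by an exponentially small amount in $H^1\times H^2$. So the weighted norms of $X^0$ and $X^*$ are bounded uniformly for large $H$, when $d$ lies in a compact set.

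Lemma 2.1 now shows that the solution for small $k$ is $X^0+O(k)$. Testing its equation with $X^*$ gives

$$
g_1^y=g_1^y\big|_{k=0}-ik\,\mathfrak a_1(X^0,X^*)+O(k^2).\tag{3.1}
$$

The same argument shows that $\mathfrak a_1(X^0,X^*)$ and each fixed $g_n$ converge, locally uniformly in $d$, as $(k,l,H)\to(0,1,\infty)$.

### 3.2. The explicit solution on the half-line

Take $(k,l,H)=(0,1,\infty)$ and $L=1-\partial_y^2$. The equations are

$$
\kappa Lu+(1-\beta)w=\delta(s),\qquad \kappa L^2w+\beta u=0 .
$$

Solving them and their adjoint, we find

$$
X^0=\Big(\frac{L^2W}\kappa,\,-\frac W{\beta-1}\Big),\qquad X^*=\Big(-\frac{W^*}{\beta-1},\,\frac{LW^*}\kappa\Big).
$$

Here $W$ and $W^*$ are the decaying solutions of $(L^3+1)W=\delta(s)$ with

$$
W=W'=L^2W=0,\qquad W^*=LW^*=(LW^*)'=0\qquad\text{at }y=0 .
$$

Let $\omega=e^{i\pi/6}$. For $\nu\in\{\sqrt2,\omega,\bar\omega\}$, put $\Lambda_\nu=1-\nu^2$. These are the three cube roots of $-1$, and $\sum_\nu\nu\Lambda_\nu^2=\sqrt2$. Define

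$$
c_\nu=\frac1{6\nu\Lambda_\nu^2},\qquad R_{\nu\nu'}=-c_\nu\delta_{\nu\nu'}-\frac{\Lambda_\nu\Lambda_{\nu'}^2}{3\sqrt2}.
$$

The fundamental solution on the line is $W^\infty=\sum_\nu c_\nu e^{-\nu|s|}$. Using $\sum\Lambda_\nu=\sum\Lambda_\nu^2=0$, one checks the boundary conditions for

$$
W=W^\infty+\sum_{\nu,\nu'}R_{\nu\nu'}e^{-\nu d-\nu'y},\qquad W^*=W^\infty+\sum_{\nu,\nu'}R_{\nu\nu'}e^{-\nu y-\nu'd}.
$$

We need the values

$$
W^\infty\big|_{s=0}=\frac1{6\sqrt2},\qquad R_{\omega\omega}=\frac{\sqrt2-i}6,\qquad R_{\omega\bar\omega}=-\frac{\sqrt2\,\omega^2}6 .
$$

As $d\to\infty$, the roots $\omega$ and $\bar\omega$ dominate. Put $\vartheta=d+\frac\pi6+\arctan\frac1{\sqrt2}$. Then $W(d)\to1/(6\sqrt2)$, and

$$
W'(d)=-\sum_{\nu,\nu'}\nu'R_{\nu\nu'}e^{-(\nu+\nu')d}=\frac{\sqrt3}6e^{-\sqrt3d}\Big[\sqrt2-2\cos\Big(\vartheta-\frac\pi3\Big)+o(1)\Big].\tag{3.2}
$$

Next we compute $\mathcal I=-\kappa(\beta-1)\,\mathfrak a_1(X^0,X^*)$. The part containing $s$ is

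$$
\int_{-d}^\infty s\,\big[(L^2W)W^*+W\,LW^*+W'(LW^*)'\big]\,ds .
$$

The terms of $\mathcal I$ with two factors $W^\infty$ integrate to zero on the line, by parity. On the half-line they therefore contribute $O(de^{-\sqrt3d})$.

Every other product of exponentials is $O(e^{-\sqrt3d})$ on $(-d,0)$ and $O(e^{-\sqrt3(d+s)})$ for $s>0$. Its contribution is also $O(de^{-\sqrt3d})$, unless it is constant on $(-d,0)$ and carries the factor $s$.

The exceptional terms pair $e^{\nu s}$ with $e^{-\nu s}$. For such a pair the bracket equals $\Lambda_\nu^2+\Lambda_\nu-\nu^2\Lambda_\nu=2\Lambda_\nu^2$, and $2\Lambda_\nu^2c_\nu=1/(3\nu)$. Therefore

$$
\begin{aligned}
\mathcal I&=-\frac{d^2}6\sum_{\nu,\nu'}\Big(\frac1\nu+\frac1{\nu'}\Big)R_{\nu\nu'}e^{-(\nu+\nu')d}+O(de^{-\sqrt3d})\\
&=-\frac{\sqrt3}{36}\,d^2e^{-\sqrt3d}\,\big[4\cos\vartheta-\sqrt2+o(1)\big].
\end{aligned}\tag{3.3}
$$

### 3.3. Proof of Theorem 1.1

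Let $[d_-,d_+]$ correspond to $\vartheta\in[2\pi m-\frac\pi2,\,2\pi m]$, where $m$ is a large integer. First take $(k,l,H)=(0,1,\infty)$.

On this interval $\cos(\vartheta-\frac\pi3)\le\frac12$. Hence, by (3.2),

$$
g_1^y=-\frac{W(d)}{\beta-1}<0,\qquad \mathfrak h_1=\frac{W(d)W'(d)}{(\beta-1)^2}>0 .
$$

By (3.3), $\mathcal I>0$ at $d_-$ and $\mathcal I<0$ at $d_+$.

For fixed $n\ge2$, a cut-off and Lemma 2.1 show that $g_n^y$ converges as $d\to\infty$ to its value on the line. By the Fourier transform, $(\beta-1)$ times the modulus of this value is

$$
\frac1{2\pi}\int_{\mathbb R}\frac{n^2\,d\zeta}{(\zeta^2+n^2)^3+n^2}\le\frac3{16n^3}\le\frac3{128}<\frac14\cdot\frac1{6\sqrt2}.
$$

Large $n$ are controlled by (2.3), uniformly in the parameters. So, for $m$ large, $|g_n^y|\le\frac14|g_1^y|$ for all $n\ge2$. Fix such an $m$.

By Section 3.1 and (2.3), assertions (1) and (2) hold for $(k,l,H)$ near $(0,1,\infty)$, and the signs of $\mathcal I$ at $d_\pm$ persist. By (3.1),

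$$
\operatorname{Im}g_1^y=\frac{k\,\mathcal I}{\kappa(\beta-1)}+O(k^2).
$$

Assertion (3) follows if we take $\Pi=[k_1/2,k_1]\times[1,l_1]$, with $l_1-1$ and then $k_1$ sufficiently small. ∎

## 4. Fixed point argument

From now on $H\ge H_0$, $(k,l)\in\Pi$, $\varepsilon$ is small, and

$$
h\le\varepsilon^{13},\qquad N=\lfloor h^{-1/2}\rfloor .
$$

In particular $J\subset I$.

### 4.1. The unknowns

For odd $j$, put

$$
q_j=(j^2-i\sigma j)^{1/2},\qquad \tau_j(Y)=(1+q_j|Y|)e^{-q_j|Y|},
$$

with the branch $\operatorname{Re}q_j\ge|j|$. The fundamental solution of $(q_j^2-\partial_Y^2)^2$ on the line is $\tau_j/(4q_j^3)$.

Since $\operatorname{Re}q_1^2=1$, for $Y>0$ we have

$$
(|\tau_1|^2)'=-2Y\big(1+|q_1|^2Y\operatorname{Re}q_1\big)e^{-2Y\operatorname{Re}q_1}.
$$

Hence

$$
P=P(\sigma):=\int_{\mathbb R}\frac{(2|\tau_1|^2)'}Y\,dY=-\frac{2(2+|q_1|^2)}{\operatorname{Re}q_1}<0 .
$$

Let $\mathcal K$ be the closed, bounded, convex set of all

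$$
(d,\sigma,s_1,s_2)\in[d_-,d_+]\times[1,2]\times[-\tfrac14,\tfrac14]^2,\qquad (m_n)_{n=2}^N\in\mathbb C^{N-1},\qquad r\in\mathcal V,\qquad \tilde S\in\mathcal Y,
$$

such that

$$
\sum_{n=2}^N\rho^n|m_n|\le\gamma^{1/8},\qquad \|r\|_{\mathcal V}\le\varepsilon,\qquad \|\tilde S\|_{\mathcal Y}\le\gamma^{1/4}.\tag{4.1}
$$

Given a point of $\mathcal K$, define the positive numbers

$$
\lambda=\frac{1+s_1}{P\operatorname{Re}g_1^y},\qquad m_1=\Big(\frac{(1+s_2)(1+\sigma^2)^{3/4}}{\pi\mathfrak h_1}\Big)^{1/2}.
$$

By Theorem 1.1 and (2.3), they are bounded above and below in terms of $\beta$ alone. Put $m_{-n}=\overline{m_n}$, $m_n=0$ for $|n|>N$, and

$$
v=\sum_{n\ne0}m_nG_ne^{in\theta}+r,\qquad \alpha=-4\pi\sum_{n\ge1}|m_n|^2\mathfrak h_n,\qquad \zeta_j=\frac{ij\alpha}{4q_j^3}.
$$

Then $\alpha=-4(1+s_2)(1+\sigma^2)^{3/4}+O(\gamma^{1/4})$, so $|\alpha|\le18$. It follows that $|\zeta_j|\le9/(2j^2)\le\frac12$ for $|j|\ge3$.

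Define $S\in\mathcal Y$ by

$$
S_{\pm1}=\tau_{\pm1}+\tilde S_{\pm1},\qquad S_j=\tilde S_j+\frac{\zeta_j\tilde S_j(0)}{1-\zeta_j}\,\tau_j\quad(|j|\ge3).
$$

For $|j|\ge3$ this says that $S_j=\tilde S_j+\zeta_jS_j(0)\tau_j$. We have $\sum_j|j|^{3/2}|\tilde S_j(0)|\lesssim\|\tilde S\|_{\mathcal Y}$, and the norm of $\tau_je^{ij\phi}$ is $O(|j|^{3/2})$. With (2.3), this gives

$$
\|v\|_{\mathcal V}\lesssim1,\qquad \|v_0\|_\infty\lesssim\varepsilon,\qquad \|S-2\operatorname{Re}(\tau_1e^{i\phi})\|_{\mathcal Y}\lesssim\gamma^{1/4}.\tag{4.2}
$$

### 4.2. The main estimates

Given $v$ and $S$, consider the following linear problem for $(b,c)$. The non-zero frequencies are

$$
c_{\neq}=\varepsilon D^{-1}\Gamma,\qquad b_{\neq}=-\partial_\theta^{-1}(\partial_Yc^y_{\neq}+\partial_Zc^z_{\neq}),\tag{4.3}
$$

with Dirichlet conditions for $c^y$ and Neumann conditions for $c^z$. The zero frequency is

$$
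A=\varepsilon^{-1}M_D^{-1}E,\qquad c_0=\varepsilon(\partial_\phi A,-\partial_YA),\qquad b_0=\chi S+R .\tag{4.4}
$$

With $S^\sharp=M_N^{-1}\partial_\phi A$, we require

$$
\begin{aligned}
\Gamma&=(\mathcal Bv^\perp-v\cdot\nabla_*c)_{\neq},\\
E&=(v^yc^z-v^zc^y)_0,\\
R&=(1-\chi)S^\sharp+M_N^{-1}\operatorname{div}_{Y,\phi}(khv^xc-bv^\perp)_0 .
\end{aligned}\tag{4.5}
$$

Let $v^\sharp$ be the result of applying $\mathcal L^{-1}$ to the right side of (1.5), and put

$$
m_n^\sharp=\frac\lambda\varepsilon\int_I(\mathcal Bb)_{n,0}\,dY .
$$

**Proposition 4.1.** *There is $C_0=C_0(\beta)$ with the following property. For each $\rho\ge1$ and all sufficiently small $\varepsilon$, problem (4.3)–(4.5) is uniquely solvable at every point of $\mathcal K$, with $\|\nabla_*(b,c)\|_2\lesssim1$ and $\|\nabla_*R\|_2\lesssim\gamma$. Moreover:*

*(a) The function $\tilde S^\sharp=S^\sharp-\sum_j\zeta_jS_j(0)\tau_je^{ij\phi}$ satisfies $\|\tilde S^\sharp\|_{\mathcal Y}\lesssim\gamma^{1/2}$.*

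*(b) For $1\le n\le N$, we have $m_n^\sharp=\lambda Pg_n^ym_n+Q_n+\mathcal E_n$, where*

$$
|Q_n|\le C_0\sum_{p\ge1}|m_{n+p}||m_p|,\qquad \sum_{n=1}^N\rho^n|\mathcal E_n|\lesssim\gamma^{1/4}.
$$

*(c) The field $r^\sharp=v^\sharp-\sum_{1\le|n|\le N}m_n^\sharp G_ne^{in\theta}$ satisfies $\|r^\sharp\|_{\mathcal V}\lesssim\varepsilon^{-1}h^{1/6}$.*

*(d) The maps $\tilde S^\sharp$, $m_n^\sharp$ and $r^\sharp$ are continuous on $\mathcal K$ and have relatively compact range.*

### 4.3. Proof of Theorem 1.2

*Step 1: the fixed point.* By (b) and (4.1),

$$
\sum_{n\ge1}\rho^n|Q_n|\le C_0\gamma^{1/8}\sum_{p\ge1}\rho^{-p}|m_p|\le\frac{C_0(m_1+1)}\rho\,\gamma^{1/8}.
$$

Fix $\rho=\rho(\beta)$ so that the right side is at most $\gamma^{1/8}/8$. Theorem 1.1(1) gives $|1-\lambda Pg_n^y|\ge\frac14$ for $n\ge2$. So, for small $\varepsilon$, the assignments

$$
m_n\mapsto\frac{m_n^\sharp-\lambda Pg_n^ym_n}{1-\lambda Pg_n^y}\quad(2\le n\le N),\qquad r\mapsto r^\sharp,\qquad \tilde S\mapsto\tilde S^\sharp
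$$

preserve (4.1).

Define four real functions on $\mathcal K$ by

$$
\Phi_{s_1}+i\Phi_d=\frac{m_1^\sharp}{m_1}-1=s_1+i(1+s_1)\frac{\operatorname{Im}g_1^y}{\operatorname{Re}g_1^y}+O(\gamma^{1/8}),
$$

$$
\Phi_{s_2}+i\Phi_\sigma=\log\big(\zeta_1S_1(0)\big)=\log(1+s_2)+i\Big(\frac32\arctan\sigma-\frac\pi2\Big)+O(\gamma^{1/4}).
$$

For each parameter $p\in\{d,\sigma,s_1,s_2\}$, the function $\Phi_p$ is negative when $p$ is at its lower endpoint and positive when $p$ is at its upper endpoint. For $d$ this is Theorem 1.1(3), and for $\sigma$ it holds because $1<\sqrt3<2$.

Send $p$ to the point of its interval nearest to $p-\Phi_p$. We have now defined a continuous, compact map of $\mathcal K$ into itself. By Schauder's theorem it has a fixed point.

The endpoint signs force all four functions $\Phi_p$ to vanish there. Hence $m_n^\sharp=m_n$ for $1\le n\le N$, and $\zeta_1S_1(0)=1$. It follows that

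$$
v=v^\sharp,\qquad S=S^\sharp\ \text{ on }J .
$$

*Step 2: the fixed point is a solution.* Equation (1.5) holds because $v=v^\sharp$. The divergence condition and the non-zero frequencies of (1.6) hold by (4.3). Its zero frequency follows from (4.4) and the identity

$$
(\mathcal Bv^\perp-v\cdot\nabla_*c)_0=(\partial_\phi E,-\partial_YE).
$$

Since $A=E=0$ on the walls, also $\partial_Y^2A=0$ there. This gives the boundary conditions for $c_0$.

Because $\chi S+(1-\chi)S^\sharp=S^\sharp$, the function $b_0$ solves the zero frequency of (1.7), with Neumann conditions. For the other frequencies, note that the residual of the induction equation is divergence-free. Its last two components vanish, so its first component is independent of $\theta$. Thus (1.7) holds.

It remains to check the boundary condition for $b_{\neq}$. We have

$$
\Gamma^y=\big[\partial_\theta(bv^y-khv^xc^y)+\partial_Z(c^zv^y-v^zc^y)\big]_{\neq},
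$$

and every Fourier mode of this expression lies in $H_0^1$. Hence $\partial_Y^2c_{\neq}^y=0$ on the walls, and (4.3) gives $\partial_Yb_{\neq}=0$ there.

The solution is steady in a uniformly moving frame and belongs to $H^1\cap L^\infty$. By regularity for the Stokes and Laplace equations, it is smooth. Since $B$ contains only odd $j$, its horizontal mean vanishes.

*Step 3: choice of parameters.* Fix $\varepsilon_0(\beta)$ so that the above applies for $\varepsilon\le\varepsilon_0$. The solution fits the rescaled box if

$$
k\in\frac{2\pi}{HL_1}\mathbb Z,\qquad l,\ h^{-1}\in\frac{2\pi}{HL_3}\mathbb Z .
$$

For large $\mathbf{Re}$, the rectangle $\Pi$ contains $\gtrsim H^2L_1L_3$ admissible pairs $(k,l)$. For each pair, (1.3) gives $\gtrsim HL_3\mathbf{Pm}^{1/3}$ admissible values of $h$ with $\varepsilon\in[\varepsilon_0/2,\varepsilon_0]$. These satisfy $h\asymp\mathbf{Pm}^{-1/3}$, so $h\le\varepsilon^{13}$ once $\mathbf{Pm}\ge\mathbf{Pm}_0(\beta)$.

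We have $b_{0,1}=\tau_1+O(\gamma^{1/4})$ in $H^1(I)$, and $|v_{1,0}^y(d)|\gtrsim1$. Together with Proposition 4.1, this shows that in rescaled units

$$
\|B\|_{L^\infty}\asymp h^{1/2},\qquad \|V-ye_1\|_{L^\infty}\asymp h^2,
$$

and that the mean of $|B|^2$ is comparable to $h^2/H$. Dividing the fields by $H$ gives (1.9).

Finally, $(k,l)$ is the dominant wave vector of $v$, and $h^{-1}$ is the dominant wavenumber of $b_0$. So different triples give solutions that are not translates of each other. ∎

## 5. Estimates on the magnetic field

### 5.1. Solvability

Regard (4.5) as a fixed point equation for $(\Gamma,E,R)$, and put

$$
X=\|\Gamma\|_2,\qquad Z_1=\|\langle Y\rangle E\|_2,\qquad Z_2=\|\nabla_*R\|_2 .
$$

By Lemma 2.2 and (2.4), the fields (4.3)–(4.4) satisfy

$$
\|\nabla_*c_{\neq}\|_2+\|b_{\neq}\|_2\lesssim\gamma X,\qquad \|\langle Y\rangle c_{\neq}\|_2\lesssim\gamma^2X,\qquad \|\nabla_*c_0\|_2+\|\langle Y\rangle c_0\|_2\lesssim Z_1 .
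$$

Since $1-\chi$ is supported in $|Y|\ge\varepsilon^{-2}$, we also have $\|\nabla_*((1-\chi)S^\sharp)\|_2\lesssim\varepsilon Z_1$.

By (2.2) and (4.2), the right sides $(\Gamma',E',R')$ of (4.5) therefore obey

$$
\begin{aligned}
\|\Gamma'-\chi S\,\partial_\theta v^\perp\|_2&\lesssim\gamma X+Z_1+Z_2,\\
\|\langle Y\rangle E'\|_2&\lesssim\gamma^2X+\varepsilon Z_1,\\
\|\nabla_*R'\|_2&\lesssim\gamma X+\varepsilon(Z_1+Z_2+\|S\|_{\mathcal Y}).
\end{aligned}
$$

The linear part of this affine map has norm $O(\gamma^{1/2})$ with respect to $X+\gamma^{-1/2}(Z_1+Z_2)$. So there is a unique solution, and

$$
X\lesssim1,\qquad Z_1\lesssim\gamma^2,\qquad Z_2\lesssim\gamma,\qquad \|\Gamma-\chi S\,\partial_\theta v^\perp\|_2\lesssim\gamma .\tag{5.1}
$$

Applying Lemma 2.2 once more, we get

$$
\|\nabla_*(b,c)\|_{2,1/3}+\|\langle Y\rangle^{1/2}(\partial_\theta b,c)\|_{2,1/3}\lesssim1 .\tag{5.2}
$$

### 5.2. The critical layer

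Let $K(s)=\int_0^\infty e^{-ist-t^3/3}\,dt$. Integration by parts gives

$$
|K(s)|\lesssim(1+|s|)^{-1},\qquad |K'(s)|+|\operatorname{Re}K(s)|\lesssim(1+|s|)^{-2},
$$

and Fourier inversion gives $\int_{\mathbb R}\operatorname{Re}K=\pi$.

For $n\ge1$ and $\gamma_n=(\varepsilon/n)^{1/3}$, set

$$
K_n(Y)=\frac{K(Y/\gamma_n)}{n\gamma_n}=\frac1n\int_0^\infty e^{-itY-\varepsilon t^3/(3n)}\,dt,\qquad K_{-n}=\overline{K_n}.
$$

Then $(inY-\varepsilon\partial_Y^2)K_n=1$. Uniformly in $n$,

$$
\gamma\|K_n\|_{L^\infty}+\gamma^2\|K_n'\|_{L^\infty}+\gamma^{1/2}\|(K_n,YK_n')\|_{L^2}+\gamma^{3/2}\|K_n'\|_{L^2}\lesssim1 .\tag{5.3}
$$

By Plancherel's theorem,

$$
\varepsilon\int_{\mathbb R}K_n'K_p'\,dY=\begin{cases}0,&np>0,\\[2pt] \dfrac{2\pi}{|n|+|p|},&np<0 .\end{cases}\tag{5.4}
$$

Let $a_n=m_n(g_n^y,g_n^z)$ and $a=\sum_{n\ne0}a_ne^{in\theta}$. By (2.3), $\sum\rho^{|n|}|n||a_n|\lesssim1$ and $|G_n(y)-g_n|\lesssim|y-d|^{1/2}|n|^{-1/2}$. Hence

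$$
\|(v^\perp-a)\mathbf 1_J\|_{\infty,1}\lesssim\varepsilon+\varepsilon^{-1}(hN)^{1/2}\lesssim\varepsilon .\tag{5.5}
$$

Decompose $c_{\neq}=c^{\rm app}+c^{\rm err}$, where

$$
c^{\rm app}=\varepsilon\chi S\sum_{n\ne0}in\,a_nK_ne^{in\theta}.
$$

This function vanishes near the walls. In the mode $(n,j)$, with $\mu=h|\xi|$,

$$
D(\chi S_jK_n)=\chi S_j+\varepsilon K_n(\mu^2-i\sigma j-\partial_Y^2)(\chi S_j)-2\varepsilon K_n'(\chi S_j)' .
$$

Here $\mu\lesssim|j|$, because $|n|\le N$. So (5.1), (5.3) and (5.5) give $\|Dc^{\rm err}\|_2\lesssim\varepsilon\gamma$. By Lemma 2.2 and (5.3),

$$
\|c^{\rm err}\|_1\lesssim\varepsilon\gamma^{1/2},\qquad \|\nabla_*c^{\rm err}\|_2\lesssim\gamma^2,\qquad \|c_{\neq}\|_2+\|c^{\rm app}\|_1\lesssim\varepsilon\gamma^{-1/2}.\tag{5.6}
$$

### 5.3. The electromotive force: proof of (a)

In $E/\varepsilon$, replace $c$ by $c^{\rm app}$ and $v^\perp$ by $a$. By (5.5), (5.6), $\|v_0\|_\infty\lesssim\varepsilon$ and $\|c_0\|_1\lesssim\gamma^2$, the error is $O(\gamma^{1/2})$ in $\|\cdot\|_1$. The main term is

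$$
\chi S\sum_{n\ne0}\big(\overline{a_n^y}a_n^z-\overline{a_n^z}a_n^y\big)\,inK_n=-4\chi S\sum_{n\ge1}|m_n|^2\mathfrak h_n\,\frac{\operatorname{Re}K(Y/\gamma_n)}{\gamma_n}.
$$

We have $\int|s|^{1/2}|\operatorname{Re}K|\,ds<\infty$, $\gamma_n\le\gamma$, and $H^1\subset C^{1/2}$. Therefore

$$
\|E/\varepsilon-\alpha\,\delta(Y)S(0,\phi)\|_-\lesssim\gamma^{1/2}.
$$

By (2.4), the operator $M_N^{-1}\partial_\phi M_D^{-1}$ is bounded from $\|\cdot\|_-$ to $\mathcal Y$. It maps $\delta(Y)e^{ij\phi}$ to $ij\,\tau_je^{ij\phi}/(4q_j^3)$, up to wall corrections that are exponentially small in $|j|/h$. This proves (a).

### 5.4. The Lorentz force: proof of (b)

Since $\mathcal Bb=\partial_\theta(b^2)+\partial_Y(c^yb)+\partial_Z(c^zb)$ and $c^y$ vanishes on the walls,

$$
\int(\mathcal Bb)_{n,0}=2in\int\langle b_0b_n\rangle+in\int\big((b_{\neq})^2\big)_{n,0}+O(hN).\tag{5.7}
$$

Here and below, errors in such identities are measured in the norm $\sum_{n=1}^N\rho^n|\cdot|$.

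*The linear term.* By (4.3) and integration by parts, the first term of (5.7) is

$$
2\int\langle\partial_Yb_0\,c_n^y+\partial_\phi b_0\,c_n^z\rangle+O(hN).
$$

Replacing $b_0$ by $\chi S$ and $c$ by $c^{\rm app}$ costs at most a constant times

$$
\|\nabla_*R\|_2\|c_{\neq}\|_2+\|\nabla_*(\chi S)\|_\infty\|c^{\rm err}\|_1\lesssim\varepsilon\gamma^{1/2}.
$$

The $c^z$ contribution then vanishes, since $\langle S\,\partial_\phi S\rangle=0$. Put $f=\partial_Y\langle(\chi S)^2\rangle$ and $\hat f(t)=\int fe^{-itY}dY$. What remains is

$$
\varepsilon a_n^y\,in\int fK_n=\varepsilon a_n^y\,i\int_0^\infty\hat f(t)e^{-(\gamma_nt)^3/3}\,dt .
$$

By (4.2), $f=(2|\tau_1|^2)'+O(\gamma^{1/4})$ in $H^1(\mathbb R)$. By Cauchy–Schwarz, $\|\hat f\|_{L^1}\lesssim\|f\|_{H^1}$, and deleting the exponential changes the integral by $O(\gamma^{1/2}\|f\|_{H^1})$. For the odd function $f=(2|\tau_1|^2)'$ we have $i\int_0^\infty\hat f=\int f/Y=P$. So the linear term equals

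$$
\varepsilon Pa_n^y+O(\varepsilon\gamma^{1/4}).
$$

*The quadratic term.* Put

$$
b^{\rm app}=-\varepsilon S(0,\phi)\sum_{n\ne0}a_n^yK_n'e^{in\theta}.
$$

Use (4.3), (5.3), (5.6) and $|\chi S_j-S_j(0)|\le|Y|\,\|(\chi S_j)'\|_{L^\infty}$. They give

$$
\|b^{\rm app}\|_{2,1}\lesssim\gamma^{3/2},\qquad \|b_{\neq}-b^{\rm app}\|_{2,1}\lesssim\gamma^2+\varepsilon\gamma^{-1/2}\lesssim\gamma^2 .
$$

So we may replace $b_{\neq}$ by $b^{\rm app}$ in (5.7), with error $O(\gamma^{7/2})=O(\varepsilon\gamma^{1/2})$. We may also extend the integral to $\mathbb R$, because $|K_n'|\lesssim Y^{-2}$.

By (5.4), only harmonics of opposite sign interact. The quadratic term is therefore $\varepsilon Q_n/\lambda+O(\varepsilon\gamma^{1/2})$, where

$$
Q_n=4\pi i\lambda\,\langle S(0,\cdot)^2\rangle\sum_{p\ge1}\frac n{n+2p}\,a_{n+p}^y\,\overline{a_p^y}.
$$

The bounds on $\lambda$, $S(0,\cdot)$ and $g_n$ do not depend on $\rho$. This proves (b).

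## 6. Estimates on the velocity

### 6.1. The remainder: proof of (c)

We use (5.2) and the inequality $h|n|\lesssim(h|n|)^{1/3}\mu$, valid for magnetic modes. They give

$$
\|\langle Y\rangle^{1/3}\mathcal Bb\|_{1,1/3}\lesssim1,\qquad \|kh\,\mathcal Bc\|_1\lesssim h^{1/3}.\tag{6.1}
$$

Lemma 2.1 applies to every mode $(n,j)\ne0$, because $|\xi|\gtrsim1/h$ when $j\ne0$. By (2.1), a force $F/h$ in such a mode contributes to the $\mathcal V$ norm at most

$$
C\rho^{|n|}\,\frac{|n|+|j|}{|\xi|}\,\|F\|_{L^1(dY)}.\tag{6.2}
$$

Thus the force $\frac{\lambda}{\varepsilon h}kh\,\mathcal Bc$ contributes $O(\varepsilon^{-1}h^{1/3})$. For $\mathcal Bb$ there are three cases.

- If $j\ne0$, the quotient in (6.2) is $\lesssim(h\langle n\rangle)^{1/3}$. These modes contribute $O(\varepsilon^{-1}h^{1/3})$.
- If $j=0$ and $|n|>N$, the weight $\langle n\rangle^{1/3}$ in (6.1) gives a total of $O(\varepsilon^{-1}N^{-1/3})=O(\varepsilon^{-1}h^{1/6})$.
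- If $j=0$ and $1\le|n|\le N$, we have subtracted the response to the total force placed at $y=d$. For every test function $\psi$,
$$
|\psi(y)-\psi(d)|\lesssim|n|^{-1/2}\min(1,|n||y-d|)^{1/2}\|\psi\|_\xi\le|n|^{-1/2}(h|n||Y|)^{1/3}\|\psi\|_\xi .
$$
By Lemma 2.1 and (6.1), these modes contribute $O(\varepsilon^{-1}h^{1/3})$.

The last two terms of (1.5) are $O(h)$ in the norm $\sum\rho^{|n|}\|\cdot\|_{L^2(dy)}$, since $\nabla v$ is $O(h^{-1/2})$ in that norm. By (2.1), they contribute $O(h)$ to the modes $(n,j)\ne0$.

In the mode $(0,0)$, the normal component of the force is a gradient. The tangential components solve $-\kappa\,\partial_y^2v_{0,0}^\sharp=\partial_y\Sigma$, where

$$
\Sigma=\frac\lambda\varepsilon\big(c^y(b,khc^z)\big)_{0,0}-\varepsilon kh^2\big(v^y(v^x,v^z)\big)_{0,0}.
$$

Since $v_{0,0}^y=0$, the last product involves only modes $(n,j)\ne0$. Direct integration bounds the contribution of this mode, uniformly in $H$, by a constant times

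$$
\|\Sigma\|_{L^1(dy)}+h^{1/2}\|\Sigma\|_{L^2(dy)}\lesssim h/\varepsilon .
$$

This proves (c).

### 6.2. Continuity and compactness: proof of (d)

Here $\varepsilon$, $h$ and $H$ are fixed, and constants may depend on them. We use $y\in(0,H)$ as the variable, so that the domain does not depend on $d$.

Changing $(d,\sigma)$ changes $D$, $M$ and $\mathcal L$ only by first-order terms with small coefficients. Their inverses are therefore norm-continuous. Translations are strongly continuous in Sobolev spaces, and $\delta(y-d)$ is continuous in $H^{-1}$. Since the contraction of Section 5.1 is uniform, all the maps in (d) are continuous.

The right side of (1.5) is bounded in $\|\cdot\|_2$. By (2.1), $\mathcal L^{-1}$ maps each $L^2$ mode to $\mathcal V$ with a gain $|\xi|^{-1/2}$, and it is compact on each mode. So $r^\sharp$ has relatively compact range.

Similarly, $E$ is bounded in $\|\cdot\|_2$. The map $E_j\mapsto S_j^\sharp$ gains a factor $|j|^{-1}$ in the $\mathcal Y$ norm, and it is bounded into $H^3$ for each $j$. The explicit sum in (a) has a gain $j^{-2}$ from $\zeta_j$. So $\tilde S^\sharp$ has relatively compact range. The numbers $m_n^\sharp$ are finitely many and bounded.

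This completes the proof of Proposition 4.1, and hence of Theorem 1.2. ∎
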